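\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of Cai's Rigidity Theorem for Shrinking Gradient Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai proved that an open shrinking gradient Ricci soliton with bounded nonnegative sectional curvature is rigid if the covariant derivative of its Ricci tensor decays exponentially. We give a short proof, by applying Green's formula to the Ricci tensor and a multiple of $df\otimes df$, where $f$ is the potential function.
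\end{abstract}

\section{Introduction}

A shrinking gradient Ricci soliton consists of a connected Riemannian manifold $(M^n,g)$ and a smooth function $f$ satisfying, after a scaling of the metric,
\[ \ric+\hess f=\tfrac12\,g. \]
Following Petersen and Wylie \cite{PW1}, one calls it rigid if it is a flat vector bundle $N\times_\Gamma\mathbb{R}^m$, where $N$ is Einstein and the group $\Gamma$ acts freely on $N$ and orthogonally on $\mathbb{R}^m$.

In dimension 3, Perelman \cite{P} showed that the complete examples with bounded nonnegative sectional curvature are rigid. In any dimension, a shrinking soliton with nonnegative sectional curvature is rigid once its scalar curvature is constant \cite{PW1}. Cai showed that on an open manifold a decay condition suffices. The purpose of this note is to give a simpler proof of his main result, \cite[Theorem 1.1]{C}.

\begin{thm}[Cai]\label{main}
Suppose that the shrinking gradient Ricci soliton $(M^n,g,f)$ is complete and non-compact, that its sectional curvature is nonnegative and bounded, and that
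\[ \int_M e^{\delta f}\,|D\ric|\,d\vol_g<\infty \]
for some $\delta>0$. Then $(M,g)$ is isometric to $N\times_\Gamma\mathbb{R}^m$ for a compact Einstein manifold $N$.
\end{thm}

The proof in \cite{C} combines a series of divergence identities to show that the scalar curvature is constant, and then invokes \cite{PW1}. Later work gives a second route. The strong minimum principle for tensors splits the universal cover into a Euclidean factor and a factor with positive Ricci curvature \cite{PW2}. Munteanu and Wang \cite{MW} proved that the latter is compact, using a barrier for the least Ricci eigenvalue and volume estimates. Recently Shi and Xu \cite{SX} reproved this compactness by pairing $e^{-f}\ric$ with the distributional Hessian of a Busemann function. Since $\pi_1(M)$ is finite \cite{W}, the decay condition and Fubini's theorem then give $D\ric=0$. The splitting and compactness theorems are more general than what is needed here, as they assume neither decay nor a curvature bound.

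Our proof uses none of these theorems, nor the rigidity theorem of \cite{PW1}. It consists of one application of the product rule and one integration by parts, which show that the Ricci eigenvalues are $0$ and $\frac12$ on an open set. No maximum principle, non-smooth analysis or volume estimate is involved. Apart from textbook Riemannian geometry, we quote only three standard soliton identities and the analyticity of the metric.

Several ingredients come from earlier work. The inequality $\Delta_f\ric\le\ric$, on which the proof rests, also underlies \cite{PW2} and \cite{MW}, where it is applied to eigenvalues. A formula for $\Delta_f[\ric(\nabla f,\nabla f)]$, related to our computation, appears in \cite[Section 2]{PW2}. From \cite{C} we take the use of a weight containing a high power of $f-T$, with $T$ a constant, to exploit the sign of $\ric(\nabla f,\nabla f)$, and the appeal to analyticity. The simplification comes from testing the tensor inequality against $\phi(f)\,df\otimes df$. All derivatives then fall on this explicit tensor, and no term containing $D\ric$ is left in the divergence.

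The decay hypothesis is used only through the finiteness of
\[ \int_M(1+f)^{5\Lambda+4}\,|D\ric|\,d\vol_g, \]
where $\Lambda$ is the supremum of the scalar curvature and $f$ is normalized as in Lemma \ref{known}. That some polynomial rate is enough was remarked in \cite{C}.

Section 2 contains the formulas, and Section 3 the proof of Theorem \ref{main}.

\section{Basic Formulas}

Throughout, $(M,g,f)$ is a complete non-compact shrinking gradient Ricci soliton with bounded nonnegative sectional curvature. We write $R$ for the scalar curvature and put
\[ \Lambda=\sup_M R,\qquad S=\hess f=\tfrac12\,g-\ric,\qquad \Delta_f=\Delta-D_{\nabla f}, \]
where $\Delta=\tr D^2$ on tensors. We use the metric to identify vectors with 1-forms, and symmetric 2-tensors with endomorphisms. At a given point, $e_1,\dots,e_n$ is an orthonormal basis with $\ric(e_i)=\lambda_ie_i$. The sign of the curvature tensor is such that $Rm(e_1,e_2,e_2,e_1)$ is a sectional curvature.

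The first lemma lists the facts that we quote. They hold on every shrinking gradient Ricci soliton.

\begin{lem}\label{known}
After a constant is added to $f$, the following hold.
\begin{enumerate}
\item[(1)] $\nabla R=2\dv\ric=2\ric(\nabla f)$.
\item[(2)] $|\nabla f|^2=f-R$.
\item[(3)] $\Delta_f\ric=\ric-2\sum_i\lambda_i\,Rm(\cdot,e_i,e_i,\cdot)$.
\item[(4)] The metric is real analytic in geodesic normal coordinates.
\end{enumerate}
\end{lem}

\begin{proof}
See \cite{H} for (1) and (2), \cite[Lemma 2.1]{PW2} for (3), and \cite{I} or \cite[Corollary 1.3]{K} for (4).
\end{proof}

We keep this normalization of $f$, which does not affect the hypothesis of Theorem \ref{main}. The curvature assumption gives $0\le\lambda_i\le R\le\Lambda$, so that
\begin{equation}\label{bounds}
f\ge0,\qquad f-\Lambda\le|\nabla f|^2\le f,\qquad \Delta f=\tfrac n2-R\ge-\Lambda .
\end{equation}

\begin{lem}\label{basic}
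On $(M,g)$,
\begin{enumerate}
\item[(1)] $\Delta_f\ric\le\ric$ as quadratic forms;
\item[(2)] $\Delta_f\nabla f=-\frac12\nabla f$;
\item[(3)] $f$ is not bounded above.
\end{enumerate}
\end{lem}

\begin{proof}
Each term of the sum in Lemma \ref{known}(3) is a nonnegative form, which gives (1). For (2), note that $\Delta\nabla f=\dv S=-\ric(\nabla f)$, while $D_{\nabla f}\nabla f=\frac12\nabla f-\ric(\nabla f)$.

For (3) we recall a standard argument (cf.\ \cite{P}). Let $\gamma$ be a minimizing unit speed geodesic of length $L\ge2$. The second variation formula with the cutoff $\min\{s,1,L-s\}$ gives $\int_0^L\ric(\gamma',\gamma')\,ds\le2(n-1)+2\Lambda$. By the soliton equation,
\[ \ip{\nabla f}{\gamma'}\Big|_0^L\ \ge\ \tfrac L2-2(n-1)-2\Lambda . \]
As $M$ is non-compact, $L$ can be arbitrarily large. Hence $|\nabla f|$ is unbounded, and so is $f\ge|\nabla f|^2$.
\end{proof}

Now let $\phi$ be a $C^2$ function on $\mathbb{R}$ with $0\le\phi\le\phi'$. We abbreviate $\phi(f)$, $\phi'(f)$, $\phi''(f)$ to $\phi$, $\phi'$, $\phi''$. Put $B=\phi\,df\otimes df$, and let $X$ be the vector field of Green's formula for $\ric$ and $B$, that is,
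\[ \ip XY=e^{-f}\big[\ip{\ric}{D_YB}-\ip{D_Y\ric}{B}\big]\qquad\text{for all vectors }Y. \]
Finally, put
\[ P=\ip{\ric}{S^2}=\sum_i\lambda_i\big(\tfrac12-\lambda_i\big)^2\ \ge\ 0. \]

\begin{prop}\label{green}
On $(M,g)$,
\begin{equation}\label{div}
e^f\dv X\ \ge\ \big[(\phi''-\phi')|\nabla f|^2-(5\Lambda+2)\phi'\big]\ric(\nabla f,\nabla f)+2\phi P .
\end{equation}
Moreover, there is a constant $C=C(n,\Lambda)$ such that
\begin{equation}\label{size}
|X|\le C\,e^{-f}\phi'\,(1+f)\,|D\ric| .
\end{equation}
\end{prop}

\begin{proof}
Write $q=\ric(\nabla f,\nabla f)\ge0$. In the divergence of $X$ the two terms $\ip{D\ric}{DB}$ cancel, leaving
\[ e^f\dv X=\ip{\ric}{\Delta_fB}-\ip{\Delta_f\ric}{B}. \]
By Lemma \ref{basic}(1), $\ip{\Delta_f\ric}{B}\le\phi q$. By Lemma \ref{basic}(2),
\[ \Delta_f(df\otimes df)=2S^2-df\otimes df, \]
so the product rule gives
\[ \ip{\ric}{\Delta_fB}=(\Delta_f\phi)\,q+4\phi'\ric(S(\nabla f),\nabla f)+\phi\,(2P-q). \]
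In this formula,
\begin{gather*}
\Delta_f\phi=(\phi''-\phi')|\nabla f|^2+\phi'\Delta f\ \ge\ (\phi''-\phi')|\nabla f|^2-\Lambda\phi',\\
\ric(S(\nabla f),\nabla f)=\sum_i\big(\tfrac12-\lambda_i\big)\lambda_i\,e_i(f)^2\ \ge\ -\Lambda q .
\end{gather*}
Collecting terms and using $\phi\le\phi'$, we obtain (\ref{div}).

Next, since $\ric(\nabla f)=\frac12\nabla R$,
\[ e^f\ip XY=\tfrac12\phi'\,Y(f)\,\ip{\nabla R}{\nabla f}+\phi\,S(Y,\nabla R)-\phi\,(D_Y\ric)(\nabla f,\nabla f). \]
This implies (\ref{size}), because $S$ is bounded, $|\nabla f|^2\le f$ and $|\nabla R|\le\sqrt n\,|D\ric|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first choose $\phi$ so that the bracket in (\ref{div}) is nonnegative. Integration then determines the eigenvalues of the Ricci tensor.

\begin{prop}\label{eigen}
Under the hypotheses of Theorem \ref{main}, every eigenvalue of $\ric$ at every point of $M$ is $0$ or $\frac12$.
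\end{prop}

\begin{proof}
Let $k=5\Lambda+3$ and $\phi(t)=(t-\Lambda)_+^k\,e^t$, where $s_+=\max\{s,0\}$. Since $k\ge3$, this function is $C^2$. For $s=t-\Lambda>0$,
\begin{gather*}
\phi'=(s^k+ks^{k-1})\,e^t\ \ge\ \phi,\\
s\,(\phi''-\phi')=\big(ks^k+k(k-1)s^{k-1}\big)e^t\ \ge\ (k-1)\phi'=(5\Lambda+2)\phi'.
\end{gather*}
As $|\nabla f|^2\ge f-\Lambda$ by (\ref{bounds}), the bracket in (\ref{div}) is nonnegative where $f>\Lambda$. It vanishes elsewhere. Thus Proposition \ref{green} gives
\begin{equation}\label{final}
\dv X\ \ge\ 2(f-\Lambda)_+^k\,P\ \ge\ 0,\qquad |X|\le C'(1+f)^{k+1}|D\ric| ,
\end{equation}
for a constant $C'$. In particular $|X|$ is integrable, by the decay hypothesis. Let $d$ be the distance from a fixed point, and let $\zeta_r=\min\{1,(2-d/r)_+\}$. Then
\[ \int_{\{d\le r\}}\dv X\ \le\ \int_M\zeta_r\dv X=-\int_M\ip{\nabla\zeta_r}{X}\ \le\ \frac1r\int_M|X| . \]
Letting $r\to\infty$, we find that $\dv X=0$. By (\ref{final}), $P$ vanishes on the open set $\{f>\Lambda\}$, which is not empty by Lemma \ref{basic}(3).

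The function $P=\ip{\ric}{(\frac12g-\ric)^2}$ is real analytic by Lemma \ref{known}(4), so it vanishes on all of $M$. Since every $\lambda_i$ is nonnegative, each term $\lambda_i(\frac12-\lambda_i)^2$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{eigen}, $2S$ is the orthogonal projection onto $\ker\ric$. Its rank $m=2\tr S$ is continuous, hence constant. So $S\ge0$, $\ip{\ric}{S}=0$, and $|S|^2=m/4$ is constant. Using Lemma \ref{basic}(1) once more, we get
\[ 0=\tfrac12\Delta_f|S|^2=|DS|^2-\ip{\Delta_f\ric}{S}\ \ge\ |DS|^2-\ip{\ric}{S}=|DS|^2 . \]
Therefore $S$ and $\ric$ are parallel.

By de Rham's theorem, the universal cover of $M$ is a product $N\times F$ whose factors are tangent to $\ker S$ and $\ker\ric$. The factor $N$ is Einstein with constant $\frac12$ (or a point), so it is compact by Myers' theorem. The factor $F$ is Ricci flat with nonnegative sectional curvature, so $F=\mathbb{R}^m$.

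Let $\tilde f$ be the lift of $f$, and let $y$ be the coordinate on $\mathbb{R}^m$. The function $\tilde f-\frac14|y|^2$ has zero Hessian. It is therefore constant along the compact factor and affine in $y$. After a translation of $y$, we have $\tilde f=\frac14|y|^2+\mathrm{const}$.

The deck group $\Gamma$ preserves $\ker S$ and $\ker\ric$, so it acts by isometries on each factor. It also preserves $\tilde f$, so it fixes the origin of $\mathbb{R}^m$ and acts orthogonally there. Since it acts freely on $N\times\{0\}$, it acts freely on $N$. Hence $M=N\times_\Gamma\mathbb{R}^m$.
\end{proof}

\end{document}
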